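\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[small]{caption}
\usepackage[sort,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\td}{\mathrm{td}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}
\newcommand{\oi}[2]{\left]#1,\,#2\right[}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1: #2.}}

\title{Two Influence Maximization Games on Growing Cycles Made Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Froese, Henkel, Lasars, Niedermeier, and Renken showed that 2-player competitive diffusion games and Voronoi games have a Nash equilibrium on every temporal cycle whose edges never disappear, and that one can be found efficiently.
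We give a short, self-contained proof of both theorems, including their running times.
It rests on a closed formula for the point where the two players meet.
The formula yields a single upper bound on the payoff of every deviation, which settles the diffusion game and all but one case of the Voronoi game.
In the remaining case, we pick a vertex against which the opponent can win the least.
This last argument also covers Voronoi games on growing trees.
\end{abstract}

\section{Introduction}

Competitive diffusion games and Voronoi games model two parties who compete for influence in a network.
Each player chooses a vertex, her color spreads from there, and she is paid the number of vertices that receive her color.
\citet{BFHLNR} transferred both games to temporal graphs, whose edge sets change over discrete time steps.
There, the games differ even on cycles.
In a diffusion game, a color is stopped by the opponent's vertices.
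In a Voronoi game, a player may run through her opponent's territory, catch up with her at an edge that has not appeared yet, and spoil everything beyond it.

The two main theorems of \citet{BFHLNR} state that both games have a Nash equilibrium on every \emph{monotonically growing} cycle, that is, on every temporal cycle in which edges appear but never disappear.
The two proofs are separate and together use more than forty auxiliary statements.
Each first solves a zero-sum ``difference'' version of the game and then returns to the original payoffs through a case analysis.
In this work, we prove both theorems directly and with one set of tools.

\paragraph{Related work.}
On static graphs, diffusion games go back to \citet{AFPT}, and equilibria of Voronoi games were investigated by \citet{DT}.
For paths, trees, and cycles, see~\cite{Roshanbin,BFT,MMPS}.
Temporal diffusion games are also the subject of the thesis of \citet{Henkel}.
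\citet{PF} showed that temporal Voronoi games may lack an equilibrium on monotonically growing grids and cliques, and that the same happens on monotonically growing cycles if distances are measured towards the players.
We know of no later proof of the two theorems considered here.

We use no result of \citet{BFHLNR} without proof, but we do reuse several of their ideas.
These are boundaries and their components (including the first claim of Lemma~\ref{lem:blocks}), responding at the entry vertex of such a component, moving a player to the center of her reachable set (compare Lemma~\ref{lem:delay}), attending to the parity of gray vertices, and finding an equilibrium among two consecutive best responses.
Our notion of escaping corresponds to playing in their outer boundary component.

\paragraph{Our contributions.}
We prove that, on a monotonically growing cycle with $n$~vertices and lifetime~$\tau$, a Nash equilibrium exists and can be found in $\bigO(\tau n)$ time for the diffusion game (Theorem~\ref{thm:diff}) and in $\bigO(n^2)$ time for the Voronoi game (Theorem~\ref{thm:vor}).
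Three ingredients make the proofs short.
\begin{enumerate}
\item Assign to each edge an interval around it whose radius is its appearance time minus~$\half$. Two players meet at the midpoint of the convex hull of the intervals of the edges between them (Lemma~\ref{lem:meet}). Thus, we never follow a game step by step.
\item One function~$h$ on the cycle bounds the payoff of all deviations at once, in both games (Lemma~\ref{lem:bound}). This replaces the difference games.
\item If the players catch up with each other, then it suffices to start from a vertex that minimizes the payoff of a best response (Lemma~\ref{lem:descent}). This replaces the colexicographic order and the ``paramount'' vertices of~\cite{BFHLNR}, in the spirit of the centroid argument for static trees~\cite{Roshanbin}.
\end{enumerate}
The third ingredient also gives the theorem of \citet{BFHLNR} on monotonically growing trees (Corollary~\ref{cor:tree}).
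Their intermediate results on difference games and paramount vertices are not needed, and we do not reprove them.

\paragraph{Organization of the paper.}
Section~\ref{se:prel} defines the games, and Section~\ref{se:cycles} develops the tools that they share.
We treat diffusion games in Section~\ref{se:diff} and Voronoi games in Section~\ref{se:vor}.

\section{Preliminaries}\label{se:prel}

We write $\oi{\alpha}{\beta}$ for an open real interval.
For such an interval~$I$, we denote its length by~$|I|$ and the number of integers in it by~$\#I$.

\subsection{Temporal graphs}

A \emph{monotonically growing temporal graph}~$\Gg$ is given by a finite graph with vertex set~$V$ and an integer \emph{appearance time} $\tau_e\ge1$ for each edge~$e$.
The edge~$e$ is present in all time steps $t\ge\tau_e$, and $\tau:=\max_e\tau_e$ is the \emph{lifetime}.
A \emph{temporal walk} traverses edges at strictly increasing time steps, each while it is present.
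The \emph{temporal distance} $\td(x,q)$ is the earliest time at which a temporal walk from~$x$ arrives at~$q$, with $\td(x,x):=0$.
As in~\cite{BFHLNR}, appearance times can be looked up in constant time.
If a cycle is given by its $\tau$~edge sets instead, then they can be extracted in $\bigO(\tau n)$ time.

\subsection{Games on temporal graphs}

In both games, each of two players selects a vertex.
If they select the same vertex, then neither wins anything.
Otherwise, let their positions be $z$ and~$x$.

In the \emph{temporal diffusion game} $\Diff(\Gg,2)$, each position receives the color of its player at time~$0$.
In step $t=1,2,\dots$, every uncolored vertex inspects its neighbors along the edges present at time~$t$.
If it sees the color of exactly one player, then it takes that color.
If it sees both, then it turns gray, and gray does not spread.
A player \emph{wins} the vertices that eventually have her color.
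In the \emph{temporal Voronoi game} $\Vor(\Gg,2)$, the player at~$z$ wins the vertices~$q$ with $\td(z,q)<\td(x,q)$.

We identify players with their positions.
In either game, $U(z,x)$ is the set of vertices that $z$ wins against~$x$, and $u(z,x):=|U(z,x)|$ is its cardinality, the \emph{payoff} of~$z$.
Let $M(x):=\max_z u(z,x)$.
A vertex~$z$ with $u(z,x)=M(x)$ is a \emph{best response} to~$x$; note that $z\neq x$ whenever $|V|\ge2$.
A pair of mutual best responses is a \emph{Nash equilibrium}.

\section{Monotonically growing cycles}\label{se:cycles}

Let $\Cc$ be a monotonically growing cycle with $n$~vertices.
We unroll it onto the real line.
Vertices are integers, the edge between $v$ and $v+1$ is the number $v+\half$, and numbers that are congruent modulo~$n$ represent the same object of~$\Cc$.
A \emph{point} is a vertex or an edge.
Reflecting the line turns every statement below into its \emph{mirror image}, which we use freely.

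\subsection{Meeting points}

For an edge~$e$, let $a_e:=\tau_e-\half$.
For vertices $x<y$, define
\[
\rho(x,y):=\min_{x<e<y}(e-a_e),\qquad
\lambda(x,y):=\max_{x<e<y}(e+a_e),\qquad
m(x,y):=\frac{\rho(x,y)+\lambda(x,y)}{2}.
\]
Then $\rho(x,y)\le x$ and $\lambda(x,y)\ge y$ are integers, and $m(x,y)$ is a point.
Let $T(x,q)$ be the earliest arrival time from~$x$ at~$q$ on the line.
The recursion $T(x,q+1)=\max\{T(x,q)+1,\tau_{q+1/2}\}$ for $q\ge x$ and its mirror image give
\begin{equation}\label{eq:T}
T(x,y)=y-\rho(x,y)\quad\text{and}\quad T(y,x)=\lambda(x,y)-x\qquad\text{for }x<y.
\end{equation}

\begin{lemma}\label{lem:meet}
Let $x<y$, and let the edges $e$ and $f$ attain $\rho(x,y)$ and $\lambda(x,y)$, respectively.
Then $x<e\le m(x,y)\le f<y$.
For every vertex $q\in[x,y]$, the difference $T(x,q)-T(y,q)$ has the same sign as $q-m(x,y)$.
\end{lemma}
\begin{proof}
We omit the arguments $(x,y)$.
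From $\rho=e-a_e$ and $\lambda\ge e+a_e$ we get $m\ge e$, and symmetrically $m\le f$.
If $q\le m$, then $q<f$, so $T(y,q)=\lambda-q$, while $T(x,q)\le q-\rho$.
Hence $T(x,q)-T(y,q)\le2(q-m)$.
If $q\ge m$, then the mirror image gives $T(x,q)-T(y,q)\ge 2(q-m)$.
\end{proof}

For $x<z<x+n$, the \emph{arc} of~$z$ against~$x$ is
\[
I(z,x):=\oi{m(x,z)}{m(z,x+n)}.
\]
Modulo~$n$, the arcs $I(z,x)$ and $I(x,z)$ have the same endpoints, and $|I(z,x)|+|I(x,z)|=n$.

Next, let $r(v):=\min_{e>v}(e-a_e)$ and $\ell(v):=\max_{e<v}(e+a_e)$.
By~\eqref{eq:T}, the two fronts of a player at~$v$ are located at $r(v)+t$ and $\ell(v)-t$ at all large times~$t$.
The functions $r$ and~$\ell$ are nondecreasing, and both grow by~$n$ when $v$ does.
Moreover,
\begin{equation}\label{eq:rl}
r(x)=\min\{\rho(x,y),r(y)\}\quad\text{and}\quad \ell(y)=\max\{\ell(x),\lambda(x,y)\}\qquad\text{for }x<y.
\end{equation}
For $x<z<x+n$, we say that $z$ \emph{escapes}~$x$ if $r(x)<r(z)$ and $\ell(z)<\ell(x+n)$.

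\begin{lemma}\label{lem:arc}
In $\Diff(\Cc,2)$, the set $U(z,x)$ consists of the vertices in $I(z,x)$.
In $\Vor(\Cc,2)$, it is contained in $I(z,x)$, and it contains all vertices of this arc if $z$ escapes~$x$.
\end{lemma}
\begin{proof}
In the diffusion game, no color passes the opponent's position.
On each of the two paths between $x$ and~$z$, the colors thus advance from the two ends, at the times given by~$T$, until they collide.
By Lemma~\ref{lem:meet}, each color takes the vertices on its side of the meeting point~$m$, and $m$~turns gray if it is a vertex.

In the Voronoi game, a walk from~$z$ that passes through~$x$ cannot beat~$x$.
Hence $z$ wins a vertex $q\in\oi{x}{x+n}$ if and only if
\begin{equation}\label{eq:win}
T(z,q)<\td(x,q)=\min\{T(x,q),\,T(x+n,q)\}.
\end{equation}
By Lemma~\ref{lem:meet}, this requires $q\in I(z,x)$.
Now let $z$ escape~$x$ and let $q\in I(z,x)$, say $q\ge z$.
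Then $T(z,q)<T(x+n,q)$ by Lemma~\ref{lem:meet}.
Since $r(x)=\rho(x,z)$ by~\eqref{eq:rl}, we also have $T(z,q)\le q-r(z)<q-r(x)=T(x,q)$.
\end{proof}

The following observation lets us compare lengths instead of counting vertices.

\begin{observation}\label{obs:round}
If $g\in\{0,1,2\}$ endpoints of an arc~$I$ are vertices, then $\#I=|I|-g/2$.
Hence an arc~$I'$ satisfies $\#I'\le\#I$ if $|I'|<|I|$, and also if $|I'|=|I|$ and some endpoint of~$I$ is an edge.
\end{observation}
\begin{proof}
Each vertex in~$I$ accounts for length~$1$, and each endpoint that is a vertex accounts for length~$\half$.
Under either hypothesis, the integer $\#I'-\#I$ is therefore at most~$\half$.
\end{proof}

\subsection{Delays}

The \emph{center} and the \emph{delay} of a vertex~$v$ are
\[
c(v):=\frac{\ell(v)+r(v)}2\qquad\text{and}\qquad d(v):=\frac{\ell(v)-r(v)}2 .
\]
In the long run, a player at~$v$ spreads as if she had left $c(v)$ at time~$d(v)$ and never had to wait.
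For a point~$p$, the earliest departure time that avoids all waiting is
\[
h(p):=\max_e\,\bigl(a_e-|e-p|\bigr),
\]
see Figure~\ref{fig:tents}.
Let $\eta:=\min_p h(p)$.
We call a point~$p$ with $h(p)=\eta$ a \emph{minimizer}, and a vertex~$v$ with $d(v)=\eta$ \emph{fast}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\clip (0,0) rectangle (12,2.7);
\foreach \e/\a in {-1.5/2.5,0.5/0.5,1.5/1.5,2.5/2.5,3.5/2.5,4.5/0.5,5.5/0.5,6.5/1.5,7.5/0.5,8.5/0.5,9.5/2.5,10.5/2.5,11.5/0.5}
  \draw[gray] ({\e-\a},0) -- (\e,\a) -- ({\e+\a},0);
\end{scope}
\draw[very thick,blue!60] (0,1) -- (0.5,0.5) -- (2.5,2.5) -- (3,2) -- (3.5,2.5) -- (5.5,0.5) -- (6.5,1.5) -- (7.5,0.5) -- (9.5,2.5) -- (10,2) -- (10.5,2.5) -- (12,1) node[right] {$h$};
\draw[thick] (0,0) -- (12,0);
\foreach \v in {0,...,12}
  \node[circle,draw,fill=white,inner sep=1.6pt,label=below:{\footnotesize $\v$}] at (\v,0) {};
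\foreach \p in {0.5,5.5,7.5} \fill[red!70] (\p,0.5) circle (3pt);
\end{tikzpicture}
\caption{The function~$h$ for a cycle from~\cite{BFHLNR} with appearance times $1,2,3,3,1,1,2,1,1,3,3,1$.
Each edge~$e$ carries a tent of height~$a_e$, and $h$ is their upper envelope.
The three minimizers are marked.
Our proofs yield the equilibria $(0,1)$ for the diffusion game and $(5,7)$ for the Voronoi game.}
\label{fig:tents}
\end{figure}

\begin{lemma}\label{lem:delay}
Every vertex~$v$ satisfies $h(c(v))\le d(v)$.
If $p$ is a point with $|v-p|\le\half$, then $p-h(p)\le r(v)$ and $\ell(v)\le p+h(p)$.
Consequently, $d(v)\ge\eta$, the center of a fast vertex is a minimizer, and every vertex within distance~$\half$ of a minimizer~$p$ is fast with center~$p$.
\end{lemma}
\begin{proof}
Consider an edge $e>v$; edges $e<v$ are symmetric.
We have $a_e-|e-c(v)|\le c(v)-(e-a_e)\le c(v)-r(v)=d(v)$.
Moreover, $e\ge p$, so $a_e-(e-p)\le h(p)$, that is, $e-a_e\ge p-h(p)$.
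\end{proof}

We can now bound all deviations against a given position.

\begin{lemma}\label{lem:bound}
Let $y<z<y+n$, and let $p$ be a point with $|y-p|\le\half$. Then
\[
I(z,y)\subseteq\oi{\frac{p-h(p)+\ell(z)}2}{\frac{r(z)+p+h(p)+n}2}.
\]
In particular, $|I(z,y)|\le n/2+h(p)-\eta$.
If this bound is attained, then $z$ is fast and the two intervals coincide.
\end{lemma}
\begin{proof}
We apply~\eqref{eq:rl} and Lemma~\ref{lem:delay}.
If $\ell(z)=\lambda(y,z)$, then $2m(y,z)\ge r(y)+\ell(z)\ge p-h(p)+\ell(z)$.
Otherwise, $\ell(z)=\ell(y)\le p+h(p)$, and so $2m(y,z)\ge2y+1\ge2p\ge p-h(p)+\ell(z)$.
The right endpoint is symmetric.
The larger interval has length $n/2+h(p)-d(z)$.
\end{proof}

Against a fast vertex, the arc of an escaping opponent is known exactly.

\begin{lemma}\label{lem:fast}
Let $x$ be fast and let $z\in\oi{x}{x+n}$ escape~$x$. Then $x$ escapes~$z$, and
\[
I(z,x)=\oi{\frac{r(x)+\ell(z)}2}{\frac{r(z)+\ell(x)+n}2},\qquad |I(z,x)|=\frac n2+\eta-d(z).
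\]
\end{lemma}
\begin{proof}
We have $\ell(z)\ge r(z)+2\eta>r(x)+2\eta=\ell(x)$, and symmetrically $r(z)<r(x+n)$.
So $x$ escapes~$z$.
By~\eqref{eq:rl}, $\rho(x,z)=r(x)$ and $\lambda(x,z)=\ell(z)$, and likewise for the pair $z<x+n$.
\end{proof}

\begin{lemma}\label{lem:pair}
Assume that there are at least two minimizers modulo~$n$.
Then there are minimizers $p<p'<p+n$ such that $x:=\lfloor p\rfloor$ and $y:=\lfloor p'\rfloor$ have the following properties.
They escape each other, and their arcs have length~$n/2$ and contain the same number~$N$ of vertices.
Moreover, $\#I(z,x)\le N$ if $z$ escapes~$x$, and $\#I(z,y)\le N$ if $z$ escapes~$y$.
\end{lemma}
\begin{proof}
Choose $p$ and $p'$ to maximize the number~$N$ of vertices in $\oi{\frac{p+p'}2}{\frac{p+p'+n}2}$.
By Lemma~\ref{lem:delay}, $x$ and $y$ are fast with centers $p$ and~$p'$.
Hence $x<y<x+n$, and $y$ escapes~$x$.
By Lemma~\ref{lem:fast}, the chosen interval is $I(y,x)$, and $x$ escapes~$y$.
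The arc $I(x,y)$ has the same length and endpoints, so it also contains $N$~vertices, and the roles of $x$ and~$y$ are symmetric.

Let $z\in\oi{x}{x+n}$ escape~$x$.
If $z$ is not fast, then its arc is shorter than $n/2$, and Observation~\ref{obs:round} applies.
If $z$ is fast, then $c(z)\in\oi{p}{p+n}$ is a minimizer, and $I(z,x)$ is one of the intervals over which we maximized.
\end{proof}

\section{Temporal diffusion games}\label{se:diff}

The tools above already suffice for the first main theorem.

\begin{theorem}\label{thm:diff}
For every monotonically growing cycle~$\Cc$, the game $\Diff(\Cc,2)$ has a Nash equilibrium.
One can be found in $\bigO(n)$ time from the appearance times, and thus in $\bigO(\tau n)$ time from the edge sets.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:arc}, the payoffs are $u(z,x)=\#I(z,x)$.
Suppose first that a vertex~$x$ is a minimizer.
Lemma~\ref{lem:bound} with $p=x$ gives $|I(z,x)|\le n/2$.
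In case of equality, $z$ is fast and $I(z,x)=\oi{\frac{x+c(z)}2}{\frac{x+c(z)+n}2}$.
Both endpoints lie strictly between $x$ and $x+n$, and hence so does~$c(z)$.
Therefore,
\begin{equation}\label{eq:strict}
|I(z,x)|\le\frac{n-1}2,\quad\text{unless $z$ escapes $x$ and $c(z)\not\equiv x$ is another minimizer.}
\end{equation}

\case{1}{Some edge $e$ is a minimizer}
Let $x$ and $y$ be its endpoints.
By Lemma~\ref{lem:bound} with $p=e$, all arcs against~$x$ and all arcs against~$y$ have length at most~$n/2$.
Since $|I(y,x)|+|I(x,y)|=n$, both players attain their bound.
Both of their arcs end in the edge~$e$, so $(x,y)$ is a Nash equilibrium by Observation~\ref{obs:round}.

\case{2}{A vertex $x$ is the only minimizer modulo $n$}
Let $y:=x+1$ and $e:=x+\half$.
Arcs against~$x$ have length at most $(n-1)/2$ by~\eqref{eq:strict}.
Since $h(e)\le\eta+\half$, arcs against~$y$ have length at most $(n+1)/2$ by Lemma~\ref{lem:bound}.
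Again the two bounds add up to~$n$, and we conclude as in Case~1.

\case{3}{There are several minimizers modulo $n$, and all are vertices}
Take $(x,y)$ from Lemma~\ref{lem:pair}.
That lemma rules out improving deviations that escape the opponent.
All other deviations have shorter arcs by~\eqref{eq:strict}, so they do not improve either.

\smallskip
For the running time, compute $r(n)=\rho(n,2n)$ and $\ell(0)=\lambda(-n,0)$, and then all values of $r$ and~$\ell$ by two sweeps using~\eqref{eq:rl}.
By Lemma~\ref{lem:delay}, the minimizers are the centers of the vertices of least delay.
In Case~3, Observation~\ref{obs:round} shows that a pair of minimizers of different parity is optimal if one exists, and that any pair is optimal otherwise.
\end{proof}

\section{Temporal Voronoi games}\label{se:vor}

This section is devoted to the second main theorem.

\begin{theorem}\label{thm:vor}
For every monotonically growing cycle~$\Cc$, the game $\Vor(\Cc,2)$ has a Nash equilibrium, and one can be found in $\bigO(n^2)$ time.
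\end{theorem}

What remains to be understood is a player who does not escape her opponent.
We begin with two lemmas that hold in every connected, monotonically growing graph.

\subsection{Boundaries}

Following~\cite{BFHLNR}, we call an edge~$e$ a \emph{boundary} of~$x$ if $\td(x,q)<\tau_e$ for some endpoint~$q$ of~$e$.
Deleting all boundaries of~$x$ splits the graph into connected components, the \emph{blocks} of~$x$.
One of them is~$\{x\}$.

\begin{lemma}\label{lem:blocks}
Let $J$ be the block of~$x$ that contains~$z$.
Then $U(z,x)\subseteq J$, and $U(z,x)\subseteq U(z,y)$ for every vertex $y\notin J$.
\end{lemma}
\begin{proof}
Let $v$ and $q$ lie in different blocks of~$x$.
A temporal walk from $v$ to~$q$ crosses some boundary~$e$, at time~$\tau_e$ or later.
As $x$ reaches both endpoints of~$e$ by time~$\tau_e$, we get $\td(x,q)\le\td(v,q)$.
Taking $v=z$ proves the first claim.
Taking $v=y$ and $q\in U(z,x)$ proves the second.
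\end{proof}

Call a pair $(x,y)$ \emph{tight} if $U(y,x)$ is a block of~$x$ and $U(x,y)$ is a block of~$y$.

\begin{lemma}\label{lem:descent}
Let $K$ be a nonempty set of vertices.
Assume that every $v\in K$ has a best response $\beta(v)$ such that $(v,\beta(v))$ is a Nash equilibrium, or else $(v,\beta(v))$ is tight and $\beta(v)\in K$.
Let $x$ minimize~$M$ on~$K$, and let $y:=\beta(x)$.
Then $(x,y)$ or $(y,\beta(y))$ is a Nash equilibrium.
\end{lemma}
\begin{proof}
Suppose not, and let $z:=\beta(y)$.
Then $y,z\in K$, and both $(x,y)$ and $(y,z)$ are tight.
As $x$ is not a best response to~$y$, every best response~$v$ to~$y$ wins more vertices than the block $U(x,y)$ has.
By Lemma~\ref{lem:blocks}, $v$ and $x$ thus lie in different blocks of~$y$, and $U(v,y)\subseteq U(v,x)$.
In particular, $U(z,y)\subseteq U(z,x)$ and $M(y)\le M(x)$.
The same argument for $(y,z)$ gives $M(z)\le M(y)$.
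By the choice of~$x$, we have $M(x)=M(y)=M(z)$.

If $z$ were in the block $U(y,x)$ of~$x$, then $U(z,y)\subseteq U(z,x)\subseteq U(y,x)$.
Since $y$ belongs to the last set but not to the first, this would give $M(y)<M(x)$.
So $y$ and $z$ lie in different blocks of~$x$, and $U(y,x)\subseteq U(y,z)$ by Lemma~\ref{lem:blocks}.
Hence $u(y,z)\ge M(x)=M(z)$, and $(y,z)$ is a Nash equilibrium after all.
\end{proof}

\subsection{Monotonically growing cycles}

We return to the unrolled cycle.
If $z\in\oi{x}{x+n}$ does not escape~$x$, then $r(z)=r(x)$ up to reflection.

\begin{lemma}\label{lem:catch}
Let $x<z<x+n$ with $r(z)=r(x)$.
Let $e$ be the last edge attaining $\rho(x,z)$, and let $f$ be the first edge after~$z$ with $f-a_f\le\rho(x,z)$.
Then the vertices in $\oi{e}{f}$ form a block of~$x$, and $U(z,x)$ consists of the vertices in $\oi{m(x,z)}{f}$.
\end{lemma}
\begin{proof}
Write $\rho:=\rho(x,z)$.
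Some edge $g>z$ satisfies $g-a_g=r(z)=r(x)\le\rho$.
We have $g<x+n$, since otherwise $g-n$ would yield a value below~$r(x)$.
So $f$ exists and $f<x+n$.

All edges~$g$ strictly between $e$ and~$f$ satisfy $g-a_g>\rho$.
For every vertex $q\in\oi{e}{f}$, this gives $T(x,q)=q-\rho<\tau_f\le T(x+n,q)$, and so $\td(x,q)=q-\rho$.
Thus $f$ is a boundary of~$x$.
So is~$e$, because $T(x,e-\half)\le e-\half-\rho<\tau_e$.
No edge~$g$ in between is a boundary, because $g-\half-\rho\ge\tau_g$.
This proves the first claim.

By Lemma~\ref{lem:blocks}, $z$ wins nothing outside this block.
Inside the block, we use~\eqref{eq:win}.
By Lemma~\ref{lem:meet}, $m(x,z)\ge e$, and a vertex $q\le z$ is won exactly if $q>m(x,z)$.
A vertex $q>z$ is won since $T(z,q)=q-\rho(z,q)<q-\rho$.
\end{proof}

As for diffusion games, we distinguish cases by the number of minimizers.

\begin{lemma}\label{lem:several}
If there are at least two minimizers modulo~$n$, then the pair $(x,y)$ from Lemma~\ref{lem:pair} is a Nash equilibrium of $\Vor(\Cc,2)$.
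\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arc}, both players win all $N$ vertices of their arcs, and no escaping deviation wins more.
By symmetry, it remains to consider a deviation $z\in\oi{x}{x+n}$ against~$x$ with $r(z)=r(x)$.
Let $g>z$ be an edge attaining~$r(z)$.
As $r(y)>r(x)$, the edge~$g$ lies before~$y$ and attains $\rho(x,y)$.
Hence the edge~$f$ of Lemma~\ref{lem:catch} satisfies $f\le g\le m(x,y)$ by Lemma~\ref{lem:meet}.
So $U(z,x)\subseteq\oi{x}{m(x,y)}\subseteq I(x,y)$, and $u(z,x)\le N$.
\end{proof}

\begin{lemma}\label{lem:unique}
If there is only one minimizer modulo~$n$, then every fast vertex~$x$ has a best response~$y$ such that $(x,y)$ is a Nash equilibrium, or else $(x,y)$ is tight and $y$ is fast.
\end{lemma}
\begin{proof}
We represent all responses to~$x$ by vertices in $\oi{x}{x+n}$.

\case{1}{Some best response escapes $x$}
Choose such a response~$z$ of least delay, and let $p:=c(z)$ and $y:=\lfloor p\rfloor$.
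By Lemma~\ref{lem:delay},
\[
r(z)\le p-h(p)\le r(y)\qquad\text{and}\qquad \ell(y)\le p+h(p)\le\ell(z).
\]
Hence $y$ lies in $\oi{x}{x+n}$ and escapes~$x$, and $I(y,x)\supseteq I(z,x)$ by Lemma~\ref{lem:fast}.
So $y$ is a best response, too, and the choice of~$z$ forces $d(y)=h(p)=d(z)$.

By Lemmas~\ref{lem:fast} and~\ref{lem:arc}, $x$ wins its whole arc against~$y$, and this arc has length $n/2+h(p)-\eta$.
By Lemma~\ref{lem:bound}, no arc against~$y$ is longer.
If $v\in\oi{y}{y+n}$ has an equally long arc, then $v$ is fast.
As the minimizer is unique, this gives $r(v)\equiv r(x)\pmod n$.
Since $r(y)\le r(v)\le r(y)+n$ and $r(y)<r(x+n)<r(y)+n$, the vertices $v$ and $x+n$ agree in~$r$, and hence also in~$\ell$.
By Lemma~\ref{lem:bound}, they have the same arc.
Thus $(x,y)$ is a Nash equilibrium by Observation~\ref{obs:round}.

\smallskip
If Case~1 does not apply, then up to reflection some best response~$z$ has $r(z)=r(x)$.
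Take $e$ and~$f$ from Lemma~\ref{lem:catch}, and let $y:=e+\half$.
Then $r(y)=r(x)$, and Lemma~\ref{lem:catch} yields the same two edges for~$y$.
By Lemma~\ref{lem:meet}, $m(x,y)=e$, and $e$ is the only edge attaining $\lambda(x,y)$.
So $y$ wins the entire block $\oi{e}{f}$, which contains $U(z,x)$.
In particular, $y$ is a best response to~$x$.
Two cases remain.

\case{2}{$\ell(x)<\ell(y)$}
As $r(y-n)<r(x)$, the vertex~$x$ escapes~$y$ and wins its whole arc $\oi{m(y-n,x)}{e}$.
By~\eqref{eq:rl}, $2m(y-n,x)\le r(y-n)+\ell(x)=2c(x)-n$.
Hence
\[
|I(x,y)|\ge\frac n2+e-c(x)=\frac n2+\bigl(e-r(x)\bigr)-\eta .
\]
On the other hand, $h(e)\le e-r(x)$.
Indeed, edges $g\ge e$ contribute at most $e-r(x)$ to~$h(e)$.
Edges $g\le e$ contribute at most $\ell(y)-e$, and $\ell(y)=\lambda(x,y)=e+a_e$ by~\eqref{eq:rl}, so this is $a_e\le e-r(x)$.
By Lemma~\ref{lem:bound} with $p=e$, no arc against~$y$ is longer than that of~$x$.
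Since the arc of~$x$ ends in an edge, $(x,y)$ is a Nash equilibrium by Observation~\ref{obs:round}.

\case{3}{$\ell(x)=\ell(y)$}
Then $y$ is fast.
Apply the mirror image of Lemma~\ref{lem:catch} to $y-n<x<y$.
As $e$ is the only edge attaining $\lambda(x,y)$, we obtain a block $\oi{f'}{e}$ of~$y$ such that $x$ wins exactly the vertices in $\oi{f'}{m(x,y)}=\oi{f'}{e}$.
So $(x,y)$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vor}]
With several minimizers, Lemma~\ref{lem:several} provides a Nash equilibrium.
Otherwise, Lemma~\ref{lem:unique} allows us to apply Lemma~\ref{lem:descent} to the set~$K$ of fast vertices, which is nonempty by Lemma~\ref{lem:delay}.

To find an equilibrium, we tabulate all payoffs.
Compute $r$ and~$\ell$ as for Theorem~\ref{thm:diff}.
For fixed~$x$, one scan from each end of $\oi{x}{x+n}$ yields $m(x,z)$, $m(z,x+n)$, and $\td(x,z)$ for all~$z$, and thereby also the blocks of~$x$.
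Each payoff $u(z,x)$ is then obtained in constant time from Lemma~\ref{lem:arc}, or from Lemma~\ref{lem:catch} or its mirror image.
Finally, we compute~$M$ and search the table for a pair of mutual best responses.
All of this takes $\bigO(n^2)$ time.
\end{proof}

\subsection{Monotonically growing trees}

On trees, Lemma~\ref{lem:descent} does all the work.

\begin{corollary}\label{cor:tree}
For every monotonically growing tree~$\Tt$ with $n$~vertices, the game $\Vor(\Tt,2)$ has a Nash equilibrium, and one can be found in $\bigO(n^2)$ time.
\end{corollary}
\begin{proof}
Let $n\ge2$.
Consider a block $J\ne\{x\}$ of a vertex~$x$, and let $b$ be the vertex of~$J$ nearest to~$x$ in the tree.
We claim that $\td(v,b)<\td(x,b)$ implies $U(v,x)=J$.
An edge $\{q,q'\}$ of~$J$ leading away from~$b$ is not a boundary, so it is present at time $\td(x,q)$.
Hence $\td(v,q)<\td(x,q)$ implies $\td(v,q')\le\td(x,q)<\td(x,q')$.
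The claim follows by induction and Lemma~\ref{lem:blocks}.

Choose $J$ of maximum size.
Then $\beta(x):=b$ wins~$J$ and is a best response to~$x$.
Let $b'$ be the neighbor of~$b$ towards~$x$.
The edge $e=\{b',b\}$ is a boundary of both $x$ and~$b$, so $\td(x,b')<\tau_e=\td(b,b')$.
By the claim, $x$ wins against~$b$ exactly the block of~$b$ that contains~$b'$.
Thus $(x,\beta(x))$ is tight, and Lemma~\ref{lem:descent} applies with $K=V$.
One traversal of the tree computes $M(x)$ and~$\beta(x)$, so $\bigO(n^2)$ time suffices.
\end{proof}

\section{Conclusion}

On monotonically growing cycles, equilibria of both games can be read off the function~$h$, except when the players catch up with each other.
In that case, the cycle behaves like a tree.
Our Voronoi algorithm simply tabulates all payoffs, and it is natural to ask whether linear time is possible, as it is for diffusion games.
Moreover, Lemma~\ref{lem:descent} holds for all monotonically growing graphs.
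In view of the counterexamples on grids~\cite{PF}, it would be interesting to know whether it yields equilibria on intermediate classes such as unicyclic graphs or cacti.

\end{document}
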